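# Sharp moments of traces and the strong Szegő theorem for circular beta-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_m=\sum_{j=1}^n e^{im\theta_j}$, where $\theta_1,\dots,\theta_n$ follow the circular $\beta$-ensemble. For every $\beta>0$ we determine $\mathbb E|p_m|^2$ up to constant factors, uniformly in $m$ and $n$. It has order $m\wedge n$ if $\beta<4$. If $\beta\ge4$, it has a peak at $m=kn$ for each integer $1\le k\le\sqrt\beta/2$. We also bound all higher moments and find the exact rate at which $\mathbb E|p_m|^2\to n$ as $m\to\infty$. We then characterize, for every $\beta$, the functions in $H^{1/2}$ that satisfy the central limit theorem, and show that the same functions satisfy the strong Szegő theorem. The optimal Sobolev class is $H^{1/2}$ for $\beta<4$ and $H^{1-2/\beta}$ for $\beta>4$, with a logarithmic correction at $\beta=4$. The main tools are Verblunsky coefficients and a complex deformation of the ensemble.

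## 1. Introduction

For an $n\times n$ Haar unitary matrix $M_n$, one has (Diaconis and Evans [4])
$$\mathbb E|\operatorname{Tr}M_n^m|^2=m\wedge n\qquad(m,n\ge1).\tag{1.1}$$
Because (1.1) places no restriction on $m$ and $n$, it leads to a central limit theorem (CLT) for all test functions in $H^{1/2}$, that is, whenever $\|f\|_{H^{1/2}}^2=\sum_m|m||\hat f_m|^2$ is finite.

The eigenvalues of $M_n$ form the case $\beta=2$ of the circular $\beta$-ensemble. This is the law on $\mathbb T^n$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, with density
$$\frac1{D_n}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta,\qquad D_n=\frac{\Gamma(1+\beta n/2)}{\Gamma(1+\beta/2)^n}.\tag{1.2}$$
All integrals over $\mathbb T$ use normalized Lebesgue measure. Put $\alpha=2/\beta$ and $p_m=\sum_je^{im\theta_j}$, and let $p_\mu=\prod_ip_{\mu_i}$ for a partition $\mu$.

Jiang and Matsumoto [7] used Jack functions to estimate $\mathbb E[p_\mu\overline{p_\nu}]$ for $|\mu|,|\nu|\le n$. In particular, $\mathbb E|p_m|^2\to\alpha m$ as $n\to\infty$. For large powers, their Theorem 1(c) gives
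$$\big|\mathbb E|p_m|^2-n\big|\le C\,n^32^{n\beta}m^{-(1\wedge\beta)}.\tag{1.3}$$
They obtained finer bounds and CLTs for rough test functions when $\beta=1,4$, and left the corresponding problem for general $\beta$ open.

For $f$ with $\hat f_0=0$, write $X_n(f)=\sum_jf(\theta_j)$, and for real $f$ let $\sigma^2(f)=2\alpha\sum_{m\ge1}m|\hat f_m|^2$. Johansson [8] (see also [10]) proved the strong Szegő limit
$$\lim_{n\to\infty}\mathbb Ee^{X_n(f)}=e^{\sigma^2(f)/2}\tag{1.4}$$
for smooth real $f$ and all $\beta>0$. Lambert [10, Remark 1.3] found a counterexample in $H^{1/2}$ for $\beta=4$, and conjectured that $H^{1/2}$ suffices if and only if $\beta\le2$; see the account in [6]. Gorbunov [6] proved sufficiency for $\beta\le2$.

This paper gives the analogue of (1.1), up to constants, for every $\beta$. It also gives a necessary and sufficient condition for the CLT and for convergence of the Laplace transform. The threshold for $H^{1/2}$ turns out to be $\beta=4$, so the "only if" part of Lambert's conjecture is false.

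The proofs treat two ranges of frequencies. Up to a large multiple of $n$, we use martingales built from the Killip–Nenciu model [9]. Beyond that, we move the points into the complex plane, adapting an idea of McBryan and Spencer [12] from spin systems.

Sections 2 and 3 state the moment inequalities and the limit theorems. Sections 4 and 5 contain their proofs. The positive constants $c,C$ depend only on $\beta$ unless stated otherwise, and $A\asymp B$ means $cB\le A\le CB$. We write $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$.

## 2. Moment inequalities for all powers and dimensions

For integers $k,m,n\ge1$, define
$$\nu_k=\frac{4k^2}\beta,\qquad\omega_k(n,m)=\int_\delta^1t^{\nu_k-2}\,dt,\quad\text{where }\ \delta=1\wedge\frac{1+|m-kn|}n,$$
and set
$$\Omega_n(m)=1+\sum_{1\le k\le\sqrt\beta/2}\omega_k(n,m),\qquad W_n(m)=(m\wedge n)\,\Omega_n(m).$$
The sum is empty when $\beta<4$. For every $\beta$, we have $\Omega_n(m)\le C$ if $m<n/2$, and $\Omega_n(m)=1$ if $m\ge(1+\sqrt\beta/2)n$.

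**Theorem 1.** *Let $\beta>0$.*

(a) *For all $m,n\ge1$,*
$$\mathbb E|p_m|^2\asymp W_n(m).$$

(b) *For all $n\ge1$ and every partition $\mu$ of length $l\ge1$,*
$$\mathbb E|p_\mu|^2\le(Cl)^{2l}\prod_{i=1}^lW_n(\mu_i).$$

(c) *For all $n\ge2$ and $m\ge(1+\sqrt\beta/2)n$,*
$$\big|\mathbb E|p_m|^2-n\big|\le Cn\Big(\frac nm\Big)^{1+\beta}.$$
*Moreover, there are numbers $G_n\asymp n^{2+\beta}$ such that*
$$\lim_{m\to\infty}m^{1+\beta}\big(\mathbb E|p_m|^2-n\big)=-\frac{\Gamma(1+\beta)\sin(\pi\beta/2)}\pi\,G_n.$$

Part (c) replaces (1.3) by a bound that is optimal in both $m$ and $n$, unless $\beta$ is an even integer. In that case the density is a trigonometric polynomial, and the difference vanishes for $m>\beta(n-1)/2$. We do not claim a lower bound in (b) when $l\ge2$.

**Example.** If $\beta<4$, then $\mathbb E|p_m|^2\asymp m\wedge n$. If $\beta=4$ and $m\ge n/2$, then
$$\mathbb E|p_m|^2\asymp n\log\Big(2+\frac n{1+|m-n|}\Big),$$
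which closes the gap between the bounds in [7, Proposition 2]. If $\beta>4$, then $\mathbb E|p_n|^2\asymp n^{2-4/\beta}$. A second peak appears at $\beta=16$, where $\mathbb E|p_{2n}|^2\asymp n\log(n+1)$.

The exponents $\nu_k$ are those in the Haldane–Forrester prediction for the oscillating terms of the bulk pair correlation (see [5]). Assiotis [1] recently established the leading large-distance asymptotics of that correlation for the $\mathrm{Sine}_\beta$ process. Theorem 1 concerns finite $n$ and does not use those results.

The next inequality controls arbitrary linear combinations of traces.

**Theorem 2.** *Let $\beta>0$, $n\ge1$ and $q\ge2$. If $f\in H^{1/2}$ and $\hat f_0=0$, then*
$$\|X_n(f)\|_q\le Cq\Big(\sum_{m\ne0}|m|\,\Omega_n(|m|)\,|\hat f_m|^2\Big)^{1/2}.$$

For $\beta\le2$, the sub-Gaussian bound of [6] allows $\sqrt q$ in place of $q$. We do not prove this for $\beta>2$. The factor $q$ already gives the exponential integrability needed below.

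## 3. Central limit theorems under optimal conditions

For real $f\in H^{1/2}$, define
$$R_n(f)=\sum_{m\ge n/2}m\,\big(\Omega_n(m)-1\big)\,|\hat f_m|^2 .$$
This quantity vanishes identically when $\beta<4$.

**Theorem 3 (CLT for every $\beta$).** *Let $\beta>0$, and let $f\in H^{1/2}$ be real with $\hat f_0=0$. As $n\to\infty$, the following are equivalent:*

(i) $R_n(f)\to0$;

(ii) $\operatorname{Var}X_n(f)\to\sigma^2(f)$;

(iii) *$X_n(f)$ converges weakly to $N(0,\sigma^2(f))$;*

(iv) *$\mathbb Ee^{tX_n(f)}\to e^{t^2\sigma^2(f)/2}$ for every real $t$.*

To express this in terms of regularity, put
$$V_\beta(m)=\begin{cases}m,&\beta<4,\\ m\log(m+1),&\beta=4,\\ m^{2-4/\beta},&\beta>4.\end{cases}$$

**Corollary 1.** (a) *Let $f$ be complex valued, with $\hat f_0=0$ and $\sum_{m\ne0}V_\beta(|m|)|\hat f_m|^2<\infty$. Then the real and imaginary parts of $X_n(f)$ have a joint Gaussian limit, and*
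$$\lim_{n\to\infty}\mathbb E\prod_{j=1}^ne^{f(\theta_j)}=\exp\Big(\frac2\beta\sum_{m\ge1}m\hat f_m\hat f_{-m}\Big).$$

(b) *Let $\beta\ge4$, and let $v_m>0$ satisfy $\liminf v_m/V_\beta(m)=0$. Then there is a continuous real $f\in H^{1/2}$, with $\hat f_0=0$ and $\sum_{m\ge1}v_m|\hat f_m|^2<\infty$, such that $(X_n(f))_n$ is not tight.*

Thus $H^{1/2}$ suffices exactly when $\beta<4$, and the logarithm in [7, Theorem 4] cannot be replaced by a smaller weight. For $\beta>4$, the sharp class is $H^{1-2/\beta}$, endpoint included.

For the Gaussian $\beta$-ensemble, the preprint [14] states a CLT for bulk test functions in $H^{1/2+\varepsilon}$ and all $\beta>0$. By Corollary 1(b), the circular analogue of that statement fails for $\beta>4$. We do not treat the Gaussian ensemble here.

**Example.** Since $\sum_m\omega_k(n,m)\le2n/\nu_k$, every real $f\in H^{1/2}$ with $\hat f_m=o(1/|m|)$ satisfies (i), whatever $\beta$ is. This includes the unbounded function $\sum_{m\ge2}\cos(m\theta)/(m\log m)$.

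## 4. Proofs of the moment inequalities in Section 2

Section 4.1 introduces the model and bounds the correlation functions. Section 4.2 treats high frequencies. Theorems 2 and 1 are proved in Sections 4.3 and 4.4.

For $x\in\mathbb T$, let $|x|$ be the distance to $0$. We use the norm
$$\|Y\|_*=\sup_{q\ge2}\|Y\|_q/q.$$
It satisfies $\mathbb E\exp(c|Y|/\|Y\|_*)\le2$. Conversely, if $Y$ is real and $\mathbb Ee^{\pm Y/s}\le C$, then $\|Y\|_*\le C's$.

### 4.1. Verblunsky coefficients and correlation functions

Let $\gamma_1,\gamma_2,\dots$ be independent, rotation invariant points of the unit disc with
$$\mathbb P(|\gamma_j|^2>x)=(1-x)^{j/\alpha}\le e^{-jx/\alpha}\qquad(0\le x\le1).$$
Let $\eta=e^{i\tau}$ be independent of them and uniform on the circle, and put $\mathcal F_j=\sigma(\gamma_1,\dots,\gamma_{j-1})$. Define Blaschke products by
$$B_1(z)=z,\qquad B_{j+1}(z)=z\,\phi_{\gamma_j}(B_j(z)),\qquad\phi_\gamma(w)=\frac{w-\bar\gamma}{1-\gamma w}.$$
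The theorem of Killip and Nenciu [9, Theorem 1.2 and Proposition 4.2], written in terms of the Schur algorithm, says that
$$\frac{1+\eta B_n(z)}{1-\eta B_n(z)}=\sum_{j=1}^nw_j\,\frac{e^{i\theta_j}+z}{e^{i\theta_j}-z}.\tag{4.1}$$
Here, after random labelling, $(\theta_j)$ has density (1.2), and $(w_j)$ is an independent Dirichlet vector with all parameters $\beta/2$. Rotation invariance has been used to move the uniform phase to the last step.

Comparing residues in (4.1) shows that $1/w_j$ is the derivative of $\arg B_n(e^{i\theta})$ at $\theta_j$. Hence
$$\partial\theta_j/\partial\tau=-w_j.\tag{4.2}$$
By induction, $Q_n=\prod_{j<n}(1-\gamma_jB_j)$ is the polynomial denominator of $B_n$. Therefore
$$\chi_n(z):=\prod_{j=1}^n(1-ze^{-i\theta_j})=Q_n(z)\big(1-\eta B_n(z)\big).$$
Take logarithms and write $[z^m]$ for the coefficient of $z^m$. This gives
$$\overline{p_m}=m\sum_{j<n}\sum_{k=1}^m\frac{\gamma_j^k}k[z^m]B_j^k+m\sum_{k=1}^m\frac{\eta^k}k[z^m]B_n^k.\tag{4.3}$$

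Put $X_n^\circ(f)=\mathbb E[X_n(f)\mid\mathcal F_n]$. The following martingale observation is closely related to the conditional expectation identities of Chhaibi and Najnudel [3].

**Lemma 4.1.** *If $f$ is real and smooth with $\hat f_0=0$, then $\mathbb Ee^{X_n^\circ(f)}\le e^{\sigma^2(f)/2}$.*

*Proof.* Construct the ensembles of all sizes from the same $\gamma_j$'s. By (4.3), $X_n^\circ(f)=\mathbb E[X_N(f)\mid\mathcal F_n]$ for every $N\ge n$. Apply Jensen's inequality, let $N\to\infty$, and use (1.4). ∎

For $r\le n$, the $r$-point correlation function is
$$\rho_r(x)=\frac{n!}{(n-r)!}\,\frac{D_{n-r}}{D_n}\prod_{a<b}|e^{ix_a}-e^{ix_b}|^\beta\ \mathbb E\prod_{a=1}^r|\chi_{n-r}(e^{ix_a})|^\beta .\tag{4.4}$$
We set $\rho_r=0$ for $r>n$. Bounds for such joint moments at a fixed number of points appear in [2, Proposition 3.5]. We need control of the dependence on $r$.

**Lemma 4.2.** *For all $r\ge1$,*
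$$\rho_r(x)\le(Cn)^r\prod_{a<b}\big(1\wedge\tfrac n2|x_a-x_b|\big)^\beta .$$

*Proof.* Let $t=e^{-1/n}$ and $N=n-r$. For $|\zeta|=1$ we have $|1-t\zeta|^2=(1-t)^2+t|1-\zeta|^2$. So, for $N\ge1$,
$$|\chi_N(e^{ix})|\le t^{-N/2}|\chi_N(te^{ix})|\le2e^{1/2}|Q_N(te^{ix})|.$$
Also $\beta\sum_a\log|Q_N(te^{ix_a})|=X_N^\circ(f)$, where $f(\theta)=\beta\sum_a\log|1-te^{i(x_a-\theta)}|$. This function satisfies
$$\tfrac12\sigma^2(f)=-\frac\beta2\sum_{a,b}\log|1-t^2e^{i(x_a-x_b)}|.$$
By Lemma 4.1, the expectation in (4.4) is at most
$$C^rn^{\beta r/2}\prod_{a<b}|1-t^2e^{i(x_a-x_b)}|^{-\beta}.$$
For $N=0$ this holds because $\sigma^2(f)\ge0$. Next,
$$\frac{|1-e^{ix}|}{|1-t^2e^{ix}|}\le t^{-1}\big(1\wedge\tfrac n2|x|\big),\qquad t^{-\beta r(r-1)/2}\le C^r.$$
Finally, $D_j/D_{j-1}\ge cj^{\beta/2}$ and $n!/(n-r)!\ge(n/e)^r$, so $D_{n-r}/D_n\le C^rn^{-\beta r/2}$. Substitute these bounds in (4.4). ∎

Divide $\mathbb T$ into $7n$ equal arcs $I$, each shorter than $1/n$, and let $N_I$ count the points in $I$. For a function $U$ of the configuration, let $\rho_r[U](x)$ be $n!/(n-r)!$ times the integral of $U$ against (1.2) over $\theta_{r+1},\dots,\theta_n$, with $\theta_a=x_a$ for $a\le r$. When $r\ge2$, put
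$$d_a=\min_{b\ne a}|x_a-x_b|,\qquad L_a=1+nd_a/2 .$$

**Lemma 4.3.** *If $2\le r\le n$ and $0\le u_I\le\beta/8$ for all $I$, then*
$$\rho_r\Big[e^{\sum_Iu_IN_I^2}\Big](x)\le(Cn)^r(1\wedge nd_1)^\beta\,e^{C\sum_Iu_I}.$$

*Proof.* Write $N_I=n_I+N_I'$, where $n_I$ counts the $x_a$'s. By convexity,
$$e^{u_IN_I^2}\le e^{\beta n_I^2/4}\Big(1+\frac{8u_I}\beta\sum_{j\ge1}\binom{N_I'}je^{\beta j^2/4}\Big).$$
Expand the product over $I$, and use
$$\rho_r\Big[\prod_I\binom{N_I'}{j_I}\Big](x)=\frac1{\prod_Ij_I!}\int_{\prod_II^{j_I}}\rho_{r+\sum j_I}(x,y)\,dy .$$
In Lemma 4.2, each pair of points in the same arc contributes at most $2^{-\beta}$. We keep separately the factor for $x_1$ and its nearest neighbour among the $x_a$'s. The left side of the lemma is then at most $(Cn)^r(1\wedge nd_1)^\beta$ times
$$\prod_Ie^{\beta n_I^2/4}2^{-\beta n_I(n_I-1)/2}\Big(1+\frac{8u_I}\beta\sum_{j\ge1}\frac{C^j}{j!}e^{\beta j^2/4}2^{-\beta j(j-1)/2}\Big).$$
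Since $1/4<(\log2)/2$, this is at most $C^r\prod_I(1+Cu_I)$. ∎

### 4.2. High frequencies

**Lemma 4.4 (Complex deformation).** *There is $\kappa=\kappa(\beta)\in(0,1]$ with the following property. Let $2\le r\le n$, let $g_1,\dots,g_r$ be trigonometric polynomials, and let $\epsilon_a\in\{-1,0,1\}$. Put $y_a=\epsilon_a\kappa n^{-1}\log L_a$. Then*
$$\Big|\int\prod_ag_a(x_a)\,\rho_r(x)\,dx\Big|\le(Cn)^r\int(1\wedge nd_1)^\beta\prod_aL_a^{|\epsilon_a|}\,|g_a(x_a+iy_a)|\,dx .$$

*Proof.* *Step 1: the deformation.* Write the left side as an integral over $\theta\in\mathbb T^n$, with $x=(\theta_1,\dots,\theta_r)$. Define
$$v_a(\theta)=\frac\kappa n\log_+\frac{L_a}{1+n|\theta-x_a|},\qquad v=\sum_a\epsilon_av_a .$$
The supports of the $v_a$ have disjoint interiors. Also $v(x_a)=y_a$ and $|v|\le\pi/2$, and $v(\theta)$ is jointly Lipschitz in $(x,\theta)$. We claim that every $\theta_j$ may be replaced by $\zeta_j=\theta_j+iv(\theta_j)$.

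Fix a cyclic order, say $\theta_1<\dots<\theta_n<\theta_1+2\pi$, taken modulo simultaneous translation by $2\pi$. The other orders are treated in the same way. The form
$$\prod_ag_a(\zeta_a)\prod_{j<k}\Big(2\sin\frac{\zeta_k-\zeta_j}2\Big)^\beta d\zeta_1\wedge\dots\wedge d\zeta_n$$
is holomorphic when $\operatorname{Re}\zeta$ lies in this chamber, because each sine has positive real part.

Apply Stokes' theorem to the Lipschitz homotopy $\theta_j+isv(\theta_j)$, $0\le s\le1$, on the part of the chamber where all gaps are at least $\varepsilon$. On each lateral face one sine is $O(\varepsilon)$, so the lateral terms are $O(\varepsilon^\beta)$. Letting $\varepsilon\to0$ proves the claim.

*Step 2: its cost.* The Jacobian matrix is block triangular. By Hadamard's inequality, the block of the first $r$ variables has determinant at most $2^r$ in modulus. The remaining block is diagonal, with entries $1+iv'(\theta_j)$.

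Set
$$H(\theta,\theta')=\frac{(v(\theta)-v(\theta'))^2}{|\theta-\theta'|^2},\qquad H_{II'}=\sup_{I\times I'}H.$$
Since $|\sin(s+it)|^2=\sin^2s+\sinh^2t$, the deformation and its Jacobian multiply the modulus of the density by at most
$$2^r\exp\Big(C_1\sum_{I,I'}H_{II'}N_IN_{I'}\Big)\le2^r\exp\Big(\sum_Iu_IN_I^2\Big),\qquad u_I=C_1\sum_{I'}H_{II'}.$$

*Step 3: bounds for $u_I$.* Let $A\le A'$ be the two numbers $1+n|\theta-x_a|$ and $1+n|\theta'-x_a|$. Then $A'-A\le n|\theta-\theta'|$, and
$$|v_a(\theta)-v_a(\theta')|\le\frac\kappa n\log(A'/A)\,\mathbf 1_{\{A<L_a\}}.$$
At most two indices $a$ contribute to $v(\theta)-v(\theta')$. Using $\log(A'/A)\le\log(1+n|\theta-\theta'|)$, we get $H\le C\kappa^2(1+n|\theta-\theta'|)^{-3/2}$. Hence $u_I\le C\kappa^2$.

We also have $\log^2s\le C(s-1)^2s^{-3/2}$ for $s\ge1$. Therefore
$$\frac{(v_a(\theta)-v_a(\theta'))^2}{|\theta-\theta'|^2}\le C\kappa^2A^{-1/2}(A')^{-3/2}\,\mathbf 1_{\{A<L_a\}}.$$
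The values $A,A'$ vary by at most $1$ on each pair of arcs. Summing over the arcs gives
$$\sum_Iu_I\le C\kappa^2\sum_a|\epsilon_a|(1+\log L_a).$$
Choose $\kappa$ so small that Lemma 4.3 applies and its last factor is at most $C^r\prod_aL_a^{|\epsilon_a|}$. Integrating over $\theta_{r+1},\dots,\theta_n$ finishes the proof. ∎

From now on, fix $K_0=\lceil(3+\beta)/\kappa\rceil$.

**Lemma 4.5.** *Let $f=\sum_{m\ge K_0n}\hat f_me^{im\theta}$ be a trigonometric polynomial, and let $q\ge2$. Then*

(i) $\|X_n(f)\|_q\le Cq\|f\|_{H^{1/2}}$;

(ii) $\|X_n(f)\|_q\le C\big(\sqrt{qn}\,\|f\|_{L^2}+q\|f\|_{L^\infty}\big)$.

*Proof.* It suffices to treat $g=\operatorname{Re}f$ and even integers $q$. Put
$$F(x)=\sup_{y\ge0}e^{K_0ny}|f(x+iy)|.$$
This is the radial maximal function of an analytic polynomial with boundary modulus $|f|$. So $|f|\le F\le\|f\|_{L^\infty}$, and the Hardy–Littlewood theorem gives $\|F\|_{L^2}\le C\|f\|_{L^2}$.

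*Step 1: expansion.* We have
$$\frac{\mathbb EX_n(g)^q}{q!}=\sum_r\frac1{r!}\sum_{\substack{j_1+\dots+j_r=q\\ j_a\ge1}}\int\prod_a\frac{g(x_a)^{j_a}}{j_a!}\,\rho_r(x)\,dx .$$
When $j_a=1$, split $g=(f+\bar f)/2$, and use Lemma 4.4 with $\epsilon_a=1$ for $f$ and $\epsilon_a=-1$ for $\bar f$. When $j_a\ge2$, take $\epsilon_a=0$. Since $\kappa K_0\ge3$, each integral is at most
$$(Cn)^r\int\prod_ah_a(x_a)\prod_{a:\,j_a=1}L_a^{-2}\,dx,\qquad h_a=\begin{cases}F,&j_a=1,\\|f|^{j_a}/j_a!,&j_a\ge2.\end{cases}$$
For $r=1$ this bound is immediate.

Join each $a$ with $j_a=1$ to its nearest neighbour. For almost every $x$, the resulting graph is a disjoint union of paths, possibly single vertices. Each path has weight $j=\sum j_a\ge2$. With $\varphi(x)=(1+n|x|/2)^{-2}$,
$$\prod_{j_a=1}L_a^{-2}\le\prod_{\text{edges }ab}\varphi(x_a-x_b).$$
We bound the integral by the sum, over all graphs of this kind, of the corresponding integrals over the whole of $\mathbb T^r$. Each of these factorizes over the paths.

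*Step 2: one path.* Use the measure $n\,dx$, for which $\varphi$ has bounded $L^1$ and $L^\infty$ norms. We claim that a path of weight $j$ contributes at most $C^j\mathcal N^2\mathcal M^{j-2}$ for either of the choices
$$\mathcal N=\mathcal M=\|f\|_{H^{1/2}}\qquad\text{or}\qquad\mathcal N=\sqrt n\|f\|_{L^2},\quad\mathcal M=\|f\|_{L^\infty}.$$

For the second choice, use $h_a\le F^{j_a}$ and bound all but two factors $F$ by $\mathcal M$. Then use $2F(x)F(x')\le F(x)^2+F(x')^2$ and integrate.

For the first choice, the Hausdorff–Young and Hölder inequalities give, for $j>2$,
$$\|f\|_{L^j}\le\mathcal N\Big(\sum_{m\ge n}m^{-j/(j-2)}\Big)^{(j-2)/(2j)}\le\sqrt j\,n^{-1/j}\mathcal N.$$
The final bound also holds for $j=2$. As $j^{j/2}\le j!$, the norm of $h_a$ is at most $(C\mathcal N)^{j_a}$, in $L^2(n\,dx)$ if $j_a=1$ and in $L^1(n\,dx)$ otherwise. Convolution with $\varphi$ maps both spaces boundedly into $L^2\cap L^\infty$. Multiplication by the next $h_a$ maps $L^2\cap L^\infty$ into $L^1$. Integrating along the path proves the claim.

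*Step 3: counting.* There are at most $2^rr!/s!$ unions of $s$ paths on $r$ labelled vertices, and at most $2^q$ compositions of $q$. Since $q^s/s!\le e^q$,
$$\mathbb EX_n(g)^q\le q!\,C^q\sum_{s\le q/2}\frac{\mathcal N^{2s}\mathcal M^{q-2s}}{s!}\le\big(C(\sqrt q\,\mathcal N+q\mathcal M)\big)^q .$$
Both assertions follow. ∎

**Lemma 4.6.** *Let $k\ge1$, $q\ge2$ and $M\ge2K_0n$. For every finitely supported sequence $(h_m)_{m\ge M}$,*
$$\Big\|\sum_mh_m[z^m]B_n^k\Big\|_q\le Ck\sqrt{q/M}\,\Big(\sum_m|h_m|^2\Big)^{1/2}.$$

*Proof.* Put $h=\sum\bar h_me^{im\theta}$ and normalize so that $\|h\|_{L^2}=1$. Let $Y(g)=\int B_n^k\,\bar g$, so that $|Y(g)|\le\|g\|_{L^1}$. We must bound $Y(h)$.

Choose a smooth even function $0\le\psi\le1$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. The Fourier multiplier $T$ with symbol $\psi(m/M)$ is bounded on $L^1$ uniformly in $M$, and $Th=h$. Split $h=h_1+h_2$, where $h_1=h\mathbf 1_{\{|h|>\sqrt{M/q}\}}$. Then
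$$|Y(Th_1)|\le C\|h_1\|_{L^1}\le C\sqrt{q/M}.$$

Let $f$ have Fourier coefficients $\mathbf 1_{\{m>0\}}\psi(m/M)\,\widehat{h_2}(m)/m$. The function $\mathbf 1_{\{\xi>0\}}\psi(\xi)/\xi$ lies in $H^1(\mathbb R)$, so it is the Fourier transform of an integrable function. Consequently
$$\|f\|_{L^\infty}\le C\|h_2\|_{L^\infty}/M\le C/\sqrt{qM},\qquad\|f\|_{L^2}\le2/M.$$
By (4.3), $Y(Th_2)/k$ is the coefficient of $\eta^k$ in $\overline{X_n(f)}$. Hence $\|Y(Th_2)\|_q\le k\|X_n(f)\|_q$. Now use Lemma 4.5(ii), which applies to $f$ because its Fourier series converges uniformly. ∎

### 4.3. Proof of Theorem 2

Let $c_{kl}(\gamma)=[w^l]\phi_\gamma(w)^k$. Then
$$B_{j+1}^k=z^k\sum_{l\ge0}c_{kl}(\gamma_j)B_j^l,\qquad c_{kl}(e^{it}\gamma)=e^{i(l-k)t}c_{kl}(\gamma).\tag{4.5}$$
For fixed $k$, uniformly in $|w|=1$ and $|\gamma|<1$,
$$\begin{aligned}\phi_\gamma(w)^k&=w^k+k\gamma w^{k+1}-k\bar\gamma w^{k-1}+O(|\gamma|^2),\\ c_{kk}(\gamma)&=1-k^2|\gamma|^2+O(|\gamma|^4).\end{aligned}\tag{4.6}$$
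Also $\mathbb E|\gamma_j|^2=\alpha/(j+\alpha)$ and $\mathbb E|\gamma_j|^4=O(j^{-2})$. Thus $\mathbb Ec_{kk}(\gamma_j)=1-\nu_k/(2j)+O(j^{-2})$. For $j\le j'$, put $\Lambda_k(j,j')=\prod_{j\le s<j'}\mathbb Ec_{kk}(\gamma_s)$. Then
$$\mathbb E[B_{j'}^k\mid\mathcal F_j]=\Lambda_k(j,j')\,z^{k(j'-j)}B_j^k,\qquad|\Lambda_k(j,j')|\le C_k(j/j')^{\nu_k/2}.\tag{4.7}$$

**Lemma 4.7.** *Fix $k\ge1$. For every finitely supported sequence $(h_m)_{m\ge1}$,*
$$\Big\|\sum_mh_m[z^m]B_n^k\Big\|_*^2\le\frac{C_k}n\sum_m|h_m|^2\big(1+\omega_k(n,m)\big).$$

*Proof.* Constants in this proof may depend on $k$. Write $\nu=\nu_k$, and let $J,J'$ range over the powers of two in $[1,n]$.

Let $J(m)$ be the largest $J$ with $(2K_0+k)J\le|m-kn|$, or $1$ if there is none. Put
$$h^J=\sum_{J(m)=J}h_mz^{-m},\qquad g^J=\sum_{J'\le J}h^{J'},\qquad\mathcal V=\sum_J(J/n)^\nu J^{-1}\|g^J\|_{L^2}^2 .$$
Since $J(m)\ge c\min(n,1+|m-kn|)$, the quantity $\mathcal V$ is bounded by the right side of the lemma. Define the martingales
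$$M_j(g)=\mathbb E\Big[\int B_n^kg\ \Big|\ \mathcal F_j\Big]=\Lambda_k(j,n)\int z^{k(n-j)}B_j^k\,g .$$
The variable to be estimated is $Y'+Y''$, where
$$Y'=\sum_J(M_n-M_J)(h^J),\qquad Y''=\sum_JM_J(h^J).$$

*Step 1: $\|Y'\|_*\le C\sqrt{\mathcal V}$.* We have $Y'=\sum_{j<n}\Delta_j$, where $\Delta_j=(M_{j+1}-M_j)(g^J)$ for $J\le j<2J$. By (4.6) and (4.7),
$$|\Delta_j|\le C(1+j|\gamma_j|^2)\,s_j,$$
where the $\mathcal F_j$-measurable variables $s_j\ge0$ are given by
$$s_j^2=\Big(\frac Jn\Big)^\nu\Big(\frac{|Z_j^+|^2+|Z_j^-|^2}J+\frac{\|g^J\|_{L^2}^2}{J^2}\Big),\qquad Z_j^\pm=\int z^{k(n-j)}B_j^{k\pm1}g^J .$$
With $l=k\pm1$, formula (4.7) gives
$$\Lambda_l(j,2J)\,Z_j^\pm=\mathbb E\Big[\int z^{kn-2lJ\pm j}B_{2J}^l\,g^J\ \Big|\ \mathcal F_j\Big].$$
As $j$ varies, the integrals on the right are distinct Fourier coefficients of the single function $B_{2J}^lg^J$, whose modulus is $|g^J|$. Moreover, $\Lambda_l(j,2J)\ge c$ once $J$ exceeds a constant. Jensen's inequality and Parseval's identity therefore give, for every $j'$,
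$$\mathbb E\Big[\sum_{J\vee j'\le j<2J}|Z_j^\pm|^2\ \Big|\ \mathcal F_{j'}\Big]\le C\|g^J\|_{L^2}^2 .$$
For bounded $J$ this follows directly from $|Z_j^\pm|\le\|g^J\|_{L^2}$. Summing over $J$, we obtain
$$\mathbb E\Big[\sum_{j\ge j'}s_j^2\ \Big|\ \mathcal F_{j'}\Big]\le C\mathcal V\quad\text{almost surely}.$$
In particular, $s_j^2\le C\mathcal V$. Expanding the power and conditioning successively (Garsia's energy inequality) gives $\mathbb E(\sum s_j^2)^r\le r!(C\mathcal V)^r$ for all $r\ge1$.

The variable $j|\gamma_j|^2$ is independent of $\mathcal F_j$ and has a uniform exponential tail. Hence, for $|t|\le c/\sqrt{\mathcal V}$,
$$\mathbb E[e^{t\operatorname{Re}\Delta_j}\mid\mathcal F_j]\le e^{Ct^2s_j^2}.$$
The resulting exponential supermartingale and the Cauchy–Schwarz inequality give, after decreasing $c$,
$$\mathbb Ee^{t\operatorname{Re}Y'/2}\le\big(\mathbb Ee^{Ct^2\sum s_j^2}\big)^{1/2}\le\sqrt2 .$$
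The imaginary part is treated in the same way.

*Step 2: $\|Y''\|_*\le C\sqrt{\mathcal V}$.* Put $t_J^2=(J/n)^\nu J^{-1}\|h^J\|_{L^2}^2$, so that $\sum t_J^2\le\mathcal V$. For $J'\le J$,
$$M_{J'}(h^J)=\Lambda_k(J',n)\sum_{J(m)=J}h_m\,[z^{m-kn+kJ'}]B_{J'}^k .$$
If $J\ge2$, each exponent $m-kn+kJ'$ is either negative or at least $2K_0J$. Lemma 4.6, applied to the ensemble of size $J'$, gives
$$\|M_{J'}(h^J)\|_q\le C\sqrt q\,(J'/J)^{\nu/2}\,t_J .$$
For $J=1$ this is immediate from (4.7).

Now $Y''=\sum_{J'}E_{J'}$, where
$$E_{J'}=\sum_{J\ge J'}(M_{J'}-M_{J'/2})(h^J),\qquad M_{1/2}=0.$$
The term $E_1$ is deterministic, and the others are martingale differences. Rio's inequality [13] states that $\|\sum E_{J'}\|_q^2\le(q-1)\sum\|E_{J'}\|_q^2$ for real sequences of this kind. Apply it to the real and imaginary parts, and then use Young's convolution inequality:
$$\|Y''\|_q^2\le Cq^2\sum_{J'}\Big(\sum_{J\ge J'}(J'/J)^{\nu/2}t_J\Big)^2\le Cq^2\mathcal V.\qquad∎$$

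**Lemma 4.8.** *Let $f$ be a real trigonometric polynomial of degree at most $K_0n$, and put $U=\sum_j(w_j-1/n)f'(\theta_j)$. Then $\|U\|_*\le C\|f'\|_{L^2}/\sqrt n$.*

*Proof.* Normalize so that $\|f'\|_{L^2}^2=n/(32K_0)$. Then $b_j=f'(\theta_j)/n$ satisfies $|b_j|\le1/4$. Let $\bar b$ be the average of the $b_j$.

Write $w_j=\xi_j/\sum_i\xi_i$, where the $\xi_j$ are independent Gamma$(\beta/2)$ variables, independent of $\theta$. Their sum is independent of $w$, so
$$\mathbb E\Big[\sum_j(b_j-\bar b)\xi_j\ \Big|\ w,\theta\Big]=\frac\beta2U.$$
Jensen's inequality, together with $-\log(1-s)\le s+s^2$ for $|s|\le1/2$, gives
$$\mathbb Ee^{\pm\beta U/2}\le\mathbb Ee^{\beta\sum b_j^2/2}=\mathbb E\prod_j\big(1+h(\theta_j)\big),$$
where $h=e^{\beta(f'/n)^2/2}-1\le C(f'/n)^2$. By Lemma 4.2, the last expectation is at most $\exp(Cn\int h)\le C$. ∎

*Proof of Theorem 2.* We may assume that $f$ is real. By $L^2$ approximation and Fatou's lemma, we may also assume that it is a trigonometric polynomial. Lemma 4.5(i) and its complex conjugate handle the frequencies $|m|>K_0n$. So suppose that $f$ has degree at most $K_0n$.

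By (4.3), $X_n(f)$ is a trigonometric polynomial in $\tau$:
$$X_n(f)=X_n^\circ(f)+\sum_{k\ne0}e^{ik\tau}Y_k,\qquad Y_k=\overline{Y_{-k}}=\frac1k\sum_{m\ge1}m\hat f_{-m}[z^m]B_n^k\quad(k\ge1).$$
Let $K=8K_0^2$. The part with $|k|>K$ is the convolution, in $\tau$, of $\partial_\tau X_n(f)$ with the kernel $\sum_{|k|>K}e^{ik\tau}/(ik)$. This kernel has $L^2$ norm, and hence $L^1$ norm, at most $\sqrt{2/K}=1/(2K_0)$. Shifts of $\tau$ preserve the law, so this part has $\|\cdot\|_*$ norm at most $\|\partial_\tau X_n(f)\|_*/(2K_0)$.

By (4.2),
$$\partial_\tau X_n(f)=-\frac1nX_n(f')-U .$$
M. Riesz's interpolation formula [15, Chapter X] writes $f'$ as a linear combination of translates of $f$, with coefficients of total absolute value $K_0n$. Rotation invariance then gives $\|X_n(f')\|_*\le K_0n\|X_n(f)\|_*$. Altogether,
$$\|X_n(f)\|_*\le\|X_n^\circ(f)\|_*+2\sum_{k=1}^K\|Y_k\|_*+\|U\|_*+\frac12\|X_n(f)\|_* .$$
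The last term is finite and can be moved to the left.

Lemmas 4.1, 4.7 and 4.8 bound the other terms. Since $m^2/n\le K_0m$ on the spectrum of $f$, and $\omega_k\le1/(\nu_k-1)$ for $k>\sqrt\beta/2$, each bound is at most $C(\sum_{m\ge1}m\,\Omega_n(m)|\hat f_m|^2)^{1/2}$. ∎

### 4.4. Proof of Theorem 1

We first prove two lower bounds.

**Lemma 4.9.** *For all $m,n\ge1$, $\mathbb E|p_m|^2\ge c\,(m\wedge n)$.*

*Proof.* For a smooth real function $u$ on $\mathbb T$, put $\partial_u=\sum_ju(\theta_j)\,\partial/\partial\theta_j$ and
$$S_u=\sum_ju'(\theta_j)+\frac\beta2\sum_{j<k}\big(u(\theta_j)-u(\theta_k)\big)\cot\frac{\theta_j-\theta_k}2 .$$
Differentiating the change of variables $\theta_j\mapsto\theta_j+tu(\theta_j)$ at $t=0$ gives $\mathbb E[GS_u]=-\mathbb E[\partial_uG]$ for smooth $G$. Take $G=S_u$ and use $\mathbb ES_{uu'}=0$. This yields
$$\mathbb ES_u^2=\mathbb E\Big[\sum_ju'(\theta_j)^2+\frac\beta4\sum_{j<k}\frac{(u(\theta_j)-u(\theta_k))^2}{\sin^2((\theta_j-\theta_k)/2)}\Big].$$
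For $u=\sin m\theta$, the bound $\rho_2\le Cn^2$ shows that $\mathbb ES_u^2\le nm^2+Cn^2m$. On the other hand, $\mathbb E[S_u\operatorname{Re}p_m]=mn/2$. The Cauchy–Schwarz inequality completes the proof. ∎

The next proof expands over paths of an integer-valued chain. A related random walk representation for the phase moments of $\mathrm{Sine}_\beta$ is used in [11].

**Lemma 4.10.** *For fixed $k\ge1$ and all $m,n\ge1$,*
$$\mathbb E|p_m|^2\ge c_k\,(m\wedge n)\,\omega_k(n,m).$$

*Proof.* Constants may depend on $k$. Put
$$q_j(l,m)=\mathbb E\big|[z^m]B_j^l\big|^2,\qquad P_j(l,l')=\mathbb E|c_{ll'}(\gamma_j)|^2.$$
Orthogonality in $\eta$ in (4.3) gives $\mathbb E|p_m|^2\ge m^2k^{-2}q_n(k,m)$. Orthogonality in the phase of $\gamma_j$ in (4.5) gives
$$q_{j+1}(l,m)=\sum_{l'}P_j(l,l')\,q_j(l',m-l).$$
Hence $q_n(k,m)$ is the sum of the nonnegative weights $\prod_{j<n}P_j(l_{j+1},l_j)$ over all sequences $l_1,\dots,l_n\ge0$ with $l_n=k$ and $\sum l_j=m$.

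We have $P_j(0,0)=1$. By (4.6), there is a constant $J_0\ge2k+2$ such that, for $j\ge J_0$ and $1\le l\le k+1$,
$$P_j(l,l)=1-\nu_l/j+O(j^{-2})\ge\tfrac12,\qquad P_j(l,l\pm1)\ge c/j .$$

Let $\mathcal J$ be the set of powers of two in $[J_0\vee|m-kn|,\ n/(2k+4)]$. Given $J\in\mathcal J$, choose integers $2J\ge j_1>\dots>j_{k+1}>J$, and put
$$j_0=m-kn+j_1+\dots+j_{k+1}.$$
Then $j_1<j_0\le(2k+3)J<n$. The sequence
$$l_j=k+\mathbf 1_{\{j\le j_0\}}-\sum_{s=1}^{k+1}\mathbf 1_{\{j\le j_s\}}$$
has $l_n=k$ and sum $m$. Read backwards from $n$, it stays at $k$ until $j_0$, makes $k+2$ unit jumps at times comparable to $J$, and then stays at $0$. Its weight is therefore at least $c(J/n)^{\nu_k}J^{-k-2}$.

There are $\binom J{k+1}\ge cJ^{k+1}$ such sequences, and different values of $J$ give different sequences. If $\mathcal J$ is nonempty, then $m\ge n/2$. In all cases we conclude that
$$\mathbb E|p_m|^2\ge cn\sum_{J\in\mathcal J}(J/n)^{\nu_k-1}.$$
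Comparing the integral with a dyadic sum gives $\omega_k(n,m)\le C\big(1+\sum_{J\in\mathcal J}(J/n)^{\nu_k-1}\big)$. Together with Lemma 4.9, this proves the assertion. ∎

*Proof of (a) and (b) of Theorem 1.* Use Theorem 2 for $m\le K_0n$ and Lemma 4.5(ii) for $m>K_0n$. In both cases,
$$\|p_m\|_q\le Cq\sqrt{W_n(m)}\qquad(q\ge2).$$
Taking $q=2$ gives the upper bound in (a). Hölder's inequality with $q=2l$ gives (b). Lemmas 4.9 and 4.10 give the lower bound in (a). ∎

*Proof of (c) of Theorem 1.* For $(1+\sqrt\beta/2)n\le m<K_0n$, the inequality follows from (a). Let $m\ge K_0n$, and apply Lemma 4.4 with $(\epsilon_1,\epsilon_2)=(1,-1)$ to
$$\mathbb E|p_m|^2-n=\int e^{imx_1}e^{-imx_2}\rho_2(x)\,dx .$$
Since $\kappa m/n\ge3+\beta$, this gives
$$\big|\mathbb E|p_m|^2-n\big|\le Cn\int_0^\infty s^\beta(1+s/2)^{2-2\kappa m/n}\,ds\le Cn(n/m)^{1+\beta}.$$

For the limit, fix $n$ and keep the deformed integral from Step 1 of Lemma 4.4 without taking absolute values. Substitute $x_1-x_2=s/m$. As $m\to\infty$:

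- $m(\zeta_1-\zeta_2)\to s+i\kappa|s|$;
- the Jacobian tends to $1+i\kappa\operatorname{sgn}s$;
- for almost every configuration, the other points are eventually unmoved.

After multiplication by $m^{1+\beta}$, the integrand is dominated by $C_n|s|^\beta e^{-c_n|s|}$. The required limit is therefore
$$\frac{G_n}\pi\operatorname{Re}\int_0^{(1+i\kappa)\infty}\zeta^\beta e^{i\zeta}\,d\zeta=-\frac{G_n}\pi\,\Gamma(1+\beta)\sin\frac{\pi\beta}2,$$
where, by (4.4),
$$G_n=n(n-1)\frac{D_{n-2}}{D_n}\,\mathbb E|\chi_{n-2}(1)|^{2\beta}.$$
Morris's integral [5, Chapter 4] gives
$$\mathbb E|\chi_N(1)|^{2\beta}=\prod_{j=0}^{N-1}\frac{\Gamma(1+j\beta/2)\,\Gamma(1+2\beta+j\beta/2)}{\Gamma(1+\beta+j\beta/2)^2}\asymp(N+1)^{2\beta}.$$
Since $D_{n-2}/D_n\asymp n^{-\beta}$, we obtain $G_n\asymp n^{2+\beta}$. ∎

## 5. Proofs of the limit theorems in Section 3

Let $f\in H^{1/2}$ be real with $\hat f_0=0$. By rotation invariance,
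$$\operatorname{Var}X_n(f)=2\sum_{m\ge1}|\hat f_m|^2\,\mathbb E|p_m|^2.\tag{5.1}$$

**Lemma 5.1.** *If $(X_n(f))_n$ is tight, then $\sup_n\|X_n(f)\|_4<\infty$.*

*Proof.* Since $\Omega_n(m)=1$ for $m\ge Cn$, we have $m\Omega_n(m)\le C(m+W_n(m))$. Theorem 2, Theorem 1(a) and (5.1) therefore give
$$\|X_n(f)\|_4\le C\big(\sigma(f)+\|X_n(f)\|_2\big).$$
Suppose that $\|X_n(f)\|_2\to\infty$ along a subsequence. The Paley–Zygmund inequality then gives
$$\mathbb P\big(|X_n(f)|\ge\tfrac12\|X_n(f)\|_2\big)\ge c$$
for all large $n$ in that subsequence, which contradicts tightness. So the second moments are bounded, and hence so are the fourth. ∎

*Proof of Theorem 3.* (i)⇔(ii). For $m<n/2$ we have $\mathbb E|p_m|^2\le Cm$. For fixed $m$, $\mathbb E|p_m|^2\to\alpha m$ by [7, Corollary 1]. By dominated convergence, the terms of (5.1) with $m<n/2$ have a sum tending to $\sigma^2(f)$. By Theorem 1(a), the remaining sum is comparable to
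$$R_n(f)+n\sum_{m\ge n/2}|\hat f_m|^2.$$
The second term tends to $0$ because $f\in H^{1/2}$. This proves the equivalence.

(i)⇒(iv). Let $f_N$ be the $N$th Fourier partial sum of $f$. Theorem 2 and (i) give
$$\limsup_{n\to\infty}\|X_n(f-f_N)\|_*\le C\sigma(f-f_N),$$
and the right side tends to $0$ as $N\to\infty$. By (1.4), $X_n(f_N)$ converges weakly to $N(0,\sigma^2(f_N))$. It follows that (iii) holds.

Given $t$, choose $N$ so large that $\limsup_n\mathbb Ee^{4tX_n(f-f_N)}\le2$. The Cauchy–Schwarz inequality and (1.4) then give
$$\limsup_{n\to\infty}\mathbb Ee^{2tX_n(f)}<\infty.\tag{5.2}$$
Weak convergence and uniform integrability now yield (iv).

(iv)⇒(iii) is the continuity theorem for moment generating functions.

(iii)⇒(ii). By Lemma 5.1, the variables $X_n(f)^2$ are uniformly integrable. ∎

*Proof of Corollary 1.* (a) We have
$$\omega_k(n,m)\le\int_{1/n}^1t^{4/\beta-2}\,dt\le CV_\beta(n)/n.$$
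Hence $m\Omega_n(m)\le CV_\beta(m)$ for $m\ge n/2$. So $R_n(g)\to0$ for every real linear combination $g$ of $\operatorname{Re}f$ and $\operatorname{Im}f$. Theorem 3 and the Cramér–Wold device give a centred Gaussian limit $X$ for $X_n(f)$, with
$$\mathbb EX^2=2\alpha\sum_{m\ge1}m\hat f_m\hat f_{-m}.$$
By (5.2), applied to $\operatorname{Re}f$, we get $\mathbb Ee^{X_n(f)}\to\mathbb Ee^X=\exp(\mathbb EX^2/2)$.

(b) Since $m/V_\beta(m)\to0$, we can choose $n_1<n_2<\cdots$ with $v_{n_r}+n_r\le4^{-r}V_\beta(n_r)$. Put
$$f(\theta)=\sum_{r\ge1}\Big(\frac{2^r}{V_\beta(n_r)}\Big)^{1/2}\cos(n_r\theta).$$
This series converges uniformly, and $\sum_{m\ge1}(m+v_m)|\hat f_m|^2<\infty$. On the other hand, $W_n(n)\asymp V_\beta(n)$. So Theorem 1(a) and (5.1) give $\operatorname{Var}X_{n_r}(f)\ge c\,2^r$. By Lemma 5.1, the sequence $(X_n(f))_n$ is not tight. ∎
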